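\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ques}[theorem]{Question}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}

\title{Counting sets with no $k$-term arithmetic progression\\ without containers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r_k(n)$ be the size of a largest subset of $\{1,\ldots,n\}$ with no $k$-term arithmetic progression. Motivated by a question of Cameron and Erd\H{o}s, Balogh, Liu and Sharifzadeh proved that there are $2^{O(r_k(n))}$ such subsets for infinitely many $n$. Morris, Ortega and Ru\'e recently extended this to all $n$. Both proofs rest on hypergraph containers.

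We give a short direct proof, valid for all $n$. We reveal a random progression-free set on a $p$-random set of positions, bound the remaining uncertainty in terms of $r_k(n)$ and its own derivative in $p$, and integrate. Beyond the basic properties of entropy, we need only Bertrand's postulate and the classical bound $r_3(n)\ge n^{1-o(1)}$.
\end{abstract}

\section{Introduction}\label{sec-intro}

A recurring theme in extremal combinatorics is that the number of objects avoiding a given pattern is governed by the size of the largest one. Erd\H{o}s, Kleitman and Rothschild~\cite{EKR} proved this for graphs without a clique of given size, and Cameron and Erd\H{o}s~\cite{CE} posed a series of problems of the same kind for sets of integers. This paper concerns their problem on arithmetic progressions.

Section~\ref{sec-1-1} states the counting theorem (Theorem~\ref{thm-main}) and the supersaturation inequality behind it (Theorem~\ref{thm-supsat}). Section~\ref{sec-1-2} describes where the ideas in the proof come from.

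\subsection{Counting sets with no $k$-term arithmetic progression}\label{sec-1-1}

Fix $k\ge 3$. A $k$\emph{-AP} is a set of $k$ distinct integers in arithmetic progression, and a set containing none is $k$\emph{-AP-free}. Let $R_k(n)$ count the $k$-AP-free subsets of $[n]:=\{1,\ldots,n\}$, and let $r_k(n)$ be the largest size among them.

\begin{ques}[Cameron and Erd\H{o}s~\cite{CE}]\label{ques-CE}
Does $R_k(n)=2^{(1+o(1))r_k(n)}$ hold?
\end{ques}

The obvious bounds are
$$2^{r_k(n)}\le R_k(n)\le\sum_{i\le r_k(n)}\binom{n}{i}\le\left(\frac{en}{r_k(n)}\right)^{r_k(n)}.$$
Their exponents differ by a factor of order $\log(n/r_k(n))$, which is unbounded by Szemer\'edi's theorem~\cite{Sz}. One difficulty in removing this factor is that the order of magnitude of $r_k(n)$ is unknown. The only estimate that we shall use is the lower bound of Salem and Spencer~\cite{SS}, later improved by Behrend~\cite{Beh}: for every $0<\ep<1$ there is $\beta=\beta(\ep)>0$ such that\footnote{Behrend's argument gives this quickly. Some sphere centred at the origin contains at least $m^{d-2}/d$ points of $\{0,\ldots,m-1\}^d$, and no three of them are collinear. Reading these points as expansions in base $2m$ gives $r_3((2m)^d)\ge m^{d-2}/d$. Now fix $d\ge 2/\ep$.}
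\begin{equation}\label{eq-behrend}
r_k(\ell)\ge r_3(\ell)\ge\beta\ell^{1-\ep}\qquad\mbox{for all }\ell\ge1.
\end{equation}

Balogh, Liu and Sharifzadeh~\cite[Theorem~1.2]{BLS} proved that $R_k(n)=2^{O(r_k(n))}$ for infinitely many $n$. They combined the container theorem of Balogh, Morris and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST} with a supersaturation theorem along a sequence of $n$ at which $r_k$ behaves smoothly. Morris, Ortega and Ru\'e~\cite{MOR} obtained the same bound for all $n$ by shrinking containers iteratively, in the manner of~\cite{MS,FMS}. They also confirmed the exponent in Question~\ref{ques-CE} for infinitely many $n$ when $k\ge5$. Yang~\cite[Section~5.2]{Yang} has since outlined a container argument that gives this exponent for every $k\ge3$, along a set of $n$ of logarithmic density one.

We give a new proof of the theorem of Balogh, Liu and Sharifzadeh, in the stronger form due to Morris, Ortega and Ru\'e.

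\begin{theorem}\label{thm-main}
For every $k\ge3$ there is a constant $c=c(k)$ such that $R_k(n)\le 2^{c\cdot r_k(n)}$ for every $n\ge1$.
\end{theorem}

The proof uses no container theorem, no iteration and no special choice of $n$. Its arithmetic content is the following inequality, in which $\Ga_k(A)$ is the number of $k$-APs in $A$.

\begin{theorem}\label{thm-supsat}
For every $0<\ep<1$ there is $C=C(\ep)$ such that, for every $n\ge1$, every $A\subseteq[n]$ and every real $L\ge1$,
$$|A|\le CL^{\ep}\,r_k(n)+\frac{\Ga_k(A)}{L}.$$
\end{theorem}

\subsection{Related methods}\label{sec-1-2}

Theorem~\ref{thm-supsat} comes from two standard devices: a product construction, and the averaging argument of Varnavides~\cite{V}, which is also used in~\cite{CS,BLS}. We claim no novelty for this part. In particular, the insight that a Behrend-type lower bound yields enough supersaturation for every $n$ is due to~\cite{MOR}.

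We replace containers by an entropy argument. Its starting point, Lemma~\ref{lem-u}(i), is known in coding theory as the area theorem~\cite{AKB}; compare the random ordering in Radhakrishnan's proof of Br\'egman's theorem~\cite{Rad}. The principle that revealing random coordinates weakens the correlations among the others is the pinning lemma of Montanari~\cite{Mon} and Raghavendra and Tan~\cite{RT}. The closest earlier use of such conditioning is by Kozma and Samotij~\cite{KS}, who proved a probabilistic analogue of the container lemma and applied it to lower tails of $k$-AP counts; see also~\cite{JKR,JPPS}. Lemma~\ref{lem-few} is an estimate of this type. The step that is new, to our knowledge, is to combine it with supersaturation at every density $p$ of revealed coordinates and then integrate over $p$. The error terms then add up to at most a quarter of the quantity being estimated.

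\medskip

\noindent\textbf{Organization.} Section~\ref{sec-tool} contains the entropy estimates and the averaging argument. Theorems~\ref{thm-supsat} and~\ref{thm-main} are deduced in Section~\ref{sec-main}.

\medskip

\noindent\textbf{Notation.} From now on we write $r(n)$ and $\Ga(A)$ for $r_k(n)$ and $\Ga_k(A)$. Logarithms are natural, $H$ is Shannon entropy, and $h(q)=-q\log q-(1-q)\log(1-q)$. We abbreviate $S\cup\{x\}$ and $S\setminus\{x\}$ to $S+x$ and $S-x$.

\section{Preliminaries}\label{sec-tool}

Here is the plan. We write $\log R_k(n)$ as the integral of a function $u(p)$, which measures how uncertain a random $k$-AP-free set remains once a proportion $p$ of its coordinates is known. The elements that are still likely to belong to the set span few $k$-APs, at most a multiple of $|u'(p)|$ on average. By supersaturation there are few such elements, and this bounds $u(p)$.

\subsection{Revealing random coordinates}\label{subsec-entropy}

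Let $X=(X_1,\ldots,X_n)$ be the indicator vector of a uniformly random $k$-AP-free subset of $[n]$, so that $H(X)=\log R_k(n)$. For a fixed set $S\subseteq[n]$, write $X_S=(X_x)_{x\in S}$ and define
$$H_x(S):=H(X_x\mid X_S),\qquad I_{xy}(S):=H_x(S)-H_x(S+y).$$
Thus $I_{xy}(S)$ is the mutual information of $X_x$ and $X_y$ given $X_S$. It is nonnegative, and it vanishes if $x\in S$ or $y\in S$.

Let $T\subseteq[n]$ contain each element with probability $p$, independently of the other elements and of $X$. Put
$$u(p):=\sum_{x\in[n]}\bE\,H_x(T-x),\qquad q_x:=\bP(X_x=1\mid T,X_T).$$
Then $u$ is a polynomial, nonnegative on $[0,1]$, and each $q_x$ is a random variable whose distribution depends on $p$.

\begin{lemma}\label{lem-u}
For $0<p<1$ the following hold.
\begin{enumerate}
\item[(i)] $\int_0^1u(t)\,dt=H(X)$.
\item[(ii)] $-u'(p)\ge\sum_{x\ne y}\bE\,I_{xy}(T)$. In particular, $u$ is nonincreasing.
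\item[(iii)] $(1-p)u(p)=\sum_x\bE\,h(q_x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every real function $\phi$ on the subsets of $[n]$ satisfies the Margulis--Russo formula
$$\frac{d}{dp}\,\bE\,\phi(T)=\sum_{y\in[n]}\bE\big[\phi(T+y)-\phi(T-y)\big].$$
Indeed, if each $y$ is given its own probability $p_y$, then $\bE\,\phi(T)$ is affine in $p_y$, and its slope is the $y$-th summand.

For $\phi(S)=H(X_S)$, the chain rule for entropy shows that the right side is $u(p)$. Since $\phi(\emptyset)=0$ and $\phi([n])=H(X)$, we get (i). Taking $\phi(S)=\sum_xH_x(S-x)$ instead gives
$$-u'(p)=\sum_{x\ne y}\bE\,I_{xy}(T-x-y).$$
This implies (ii), because $I_{xy}(T)$ equals either $I_{xy}(T-x-y)$ or $0$. Finally, $\bE\,h(q_x)=\bE\,H_x(T)$, and $H_x(T)$ equals $H_x(T-x)$ if $x\notin T$ and $0$ otherwise. The event $x\notin T$ has probability $1-p$ and is independent of $T-x$, so (iii) follows.
\end{proof}

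The role of containers is played by the random sets
$$F_\de:=\{x\in[n]:q_x\ge\de\}.$$

\begin{lemma}\label{lem-few}
For all $0<p,\de<1$, we have $\bE\,\Ga(F_\de)\le k^2\de^{-k}p^{2-k}\,|u'(p)|$.
\end{lemma}

\begin{proof}
Fix a $k$-AP $P=\{x_1,\ldots,x_k\}\subseteq[n]$, and write $P_i=\{x_1,\ldots,x_i\}$, with $P_0=\emptyset$. Condition on $T$ and $X_T$. Let $\mu$ be the conditional distribution of $X_P$, and let $\nu$ be the product distribution with the same marginals. The all-ones vector lies outside the support of $\mu$, because the random set is $k$-AP-free. Summing over $z$ in this support and using $\log t\ge1-1/t$, we obtain
$$\sum_{x\in P}h(q_x)-H(\mu)=\sum_z\mu(z)\log\frac{\mu(z)}{\nu(z)}\ge1-\sum_z\nu(z)\ge\nu(1,\ldots,1)=\prod_{x\in P}q_x.$$
Now average over $X_T$, keeping $T$ fixed. By the chain rule, the left side becomes
$$\sum_{j=1}^k\big(H_{x_j}(T)-H_{x_j}(T\cup P_{j-1})\big)=\sum_{1\le i<j\le k}I_{x_jx_i}(T\cup P_{i-1}),$$
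where we have telescoped each summand.

The set $T\cup P_{i-1}$ is distributed as $T$ conditioned on the event $P_{i-1}\subseteq T$, which has probability $p^{i-1}\ge p^{k-2}$. As $I_{x_jx_i}$ is nonnegative, averaging over $T$ gives
$$\de^k\,\bP(P\subseteq F_\de)\le\bE\prod_{x\in P}q_x\le p^{2-k}\sum_{1\le i<j\le k}\bE\,I_{x_jx_i}(T).$$
Sum this over all $P$. Two distinct integers lie in at most $\binom k2\le k^2$ common $k$-APs, since their positions determine the progression. Lemma~\ref{lem-u}(ii) now completes the proof.
\end{proof}

\subsection{Supersaturation}\label{sec-supsat}

We sample $A$ along a random progression modulo a prime.

\begin{lemma}\label{lem-supsat}
For all integers $1\le M\le n$ and every $A\subseteq[n]$,
$$|A|\le4n\cdot\frac{r(M)}{M}+\frac{M-1}{n}\cdot\Ga(A).$$
\end{lemma}

\begin{proof}
By Bertrand's postulate there is a prime $N$ with $2n<N<4n$. Regard $A$ as a subset of $\bZ_N$, choose $a\in\bZ_N$ and $d\in\bZ_N\setminus\{0\}$ uniformly and independently, and let
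$$B:=\{i\in[M]:a+id\in A\}.$$
Deleting a point from each $k$-AP in $B$ shows that $|B|\le r(M)+\Ga(B)$.

Fix one of the at most $\binom M2$ $k$-APs in $[M]$, and let $y_1,\ldots,y_k$ be the images of its terms under $i\mapsto a+id$. The pair $(y_1,y_2)$ is uniform among the $N(N-1)$ ordered pairs of distinct residues. If every $y_j$ is in $A$, then the integers $y_j-2y_{j+1}+y_{j+2}$ are multiples of $N$ of absolute value less than $2n$, so they vanish. In that case $y_1,\ldots,y_k$ is a $k$-AP of $A$ in increasing or decreasing order, which leaves at most $2\Ga(A)$ possibilities for $(y_1,y_2)$. Hence
$$\frac{M|A|}{N}=\bE|B|\le r(M)+\binom M2\frac{2\Ga(A)}{N(N-1)}.$$
Multiply by $N/M$, and use $N<4n$ and $N-1\ge n$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

To apply Lemma~\ref{lem-supsat}, we need to know that $r(M)/M$ is not much larger than $r(n)/n$.

\begin{lemma}\label{lem-smooth}
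Let $\ep$ and $\beta$ be as in~\eqref{eq-behrend}. For all integers $1\le M\le n$,
$$\frac{r(M)}{M}\le\frac3\beta\left(\frac nM\right)^{\ep}\frac{r(n)}{n}.$$
\end{lemma}

\begin{proof}
Let $\ell\ge1$ be the largest integer with $(2\ell-1)M\le n$, so that $n<(2\ell+1)M\le3\ell M$. Take largest $k$-AP-free sets $Y\subseteq[M]$ and $Z\subseteq[\ell]$. The numbers $y+2M(z-1)$ with $y\in Y$ and $z\in Z$ are distinct elements of $[n]$. If $k$ of them, say $y_j+2M(z_j-1)$ for $j\in[k]$, are in arithmetic progression, then
$$(y_j-2y_{j+1}+y_{j+2})+2M(z_j-2z_{j+1}+z_{j+2})=0\qquad\mbox{for }1\le j\le k-2.$$
The first bracket has absolute value less than $2M$, so both brackets vanish. Thus $(y_j)$ and $(z_j)$ are arithmetic sequences in $k$-AP-free sets, and both are constant. Our set is therefore $k$-AP-free, and by~\eqref{eq-behrend},
$$r(n)\ge r(M)\,r(\ell)\ge\frac\beta3\left(\frac nM\right)^{1-\ep}r(M).$$
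This rearranges to the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-supsat}]
Let $M=\lceil n/L\rceil$. Then $1\le M\le n$, $n/M\le L$ and $(M-1)/n\le1/L$. Lemmas~\ref{lem-supsat} and~\ref{lem-smooth} give the theorem with $C=12/\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $C$ be the constant of Theorem~\ref{thm-supsat} for $\ep=1/(2k)$. For $0<p,\de<1$, apply that theorem to $F_\de$ with $L=(4/(p\de))^k$, and take expectations. By Lemma~\ref{lem-few} and the inequality $k^24^{-k}p^2\le p/4$,
\begin{equation}\label{eq-size}
\bE|F_\de|\le\frac{2C\,r(n)}{\sqrt{p\de}}+\frac p4\,|u'(p)|.
\end{equation}
Since $h(0)=0$ and $h'(\de)\le\log(1/\de)$, we have
$$\sum_xh(q_x)\le\sum_x\int_0^{q_x}\log\frac1\de\,d\de=\int_0^1|F_\de|\log\frac1\de\,d\de.$$
Take expectations, using Lemma~\ref{lem-u}(iii) on the left and~\eqref{eq-size} on the right. As $\int_0^1\log(1/\de)\,d\de=1$ and $\int_0^1\de^{-1/2}\log(1/\de)\,d\de=4$, the result is
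\begin{equation}\label{eq-ode}
(1-p)\,u(p)\le\frac{8C\,r(n)}{\sqrt p}+\frac p4\,|u'(p)|.
\end{equation}

It remains to integrate~\eqref{eq-ode} over $0<p<1$. By Lemma~\ref{lem-u}, the nonnegative function $u$ is nonincreasing and has integral $H(X)$. Integrating $(\frac12-p)(u(p)-u(\frac12))\ge0$ gives the first bound below, and integration by parts gives the second:
$$\int_0^1(1-p)\,u(p)\,dp\ge\frac{H(X)}2,\qquad\int_0^1p\,|u'(p)|\,dp=H(X)-u(1)\le H(X).$$
Therefore $H(X)/2\le16C\,r(n)+H(X)/4$, that is,
$$\log R_k(n)=H(X)\le64C\,r_k(n).$$
The theorem follows with $c=64C/\log2$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AKB} A.~Ashikhmin, G.~Kramer and S.~ten Brink, Extrinsic information transfer functions: model and erasure channel properties, \emph{IEEE Trans. Inform. Theory} 50 (2004), 2657--2673.

\bibitem{BLS} J.~Balogh, H.~Liu and M.~Sharifzadeh, The number of subsets of integers with no $k$-term arithmetic progression, \emph{Int. Math. Res. Not.} (2017), 6168--6186.

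\bibitem{BMS} J.~Balogh, R.~Morris and W.~Samotij, Independent sets in hypergraphs, \emph{J. Amer. Math. Soc.} 28 (2015), 669--709.

\bibitem{Beh} F.~A.~Behrend, On sets of integers which contain no three terms in arithmetical progression, \emph{Proc. Natl. Acad. Sci. USA} 32 (1946), 331--332.

\bibitem{CE} P.~J.~Cameron and P.~Erd\H{o}s, On the number of sets of integers with various properties, in \emph{Number Theory (Banff, 1988)}, de Gruyter, Berlin, 1990, 61--79.

\bibitem{CS} E.~Croot and O.~Sisask, A new proof of Roth's theorem on arithmetic progressions, \emph{Proc. Amer. Math. Soc.} 137 (2009), 805--809.

\bibitem{EKR} P.~Erd\H{o}s, D.~J.~Kleitman and B.~L.~Rothschild, Asymptotic enumeration of $K_n$-free graphs, in \emph{Colloquio Internazionale sulle Teorie Combinatorie (Rome, 1973)}, Tomo II, Accad. Naz. Lincei, Rome, 1976, 19--27.

\bibitem{FMS} A.~Ferber, G.~McKinley and W.~Samotij, Supersaturated sparse graphs and hypergraphs, \emph{Int. Math. Res. Not.} (2020), 378--402.

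\bibitem{JKR} V.~Jain, F.~Koehler and A.~Risteski, Mean-field approximation, convex hierarchies, and the optimality of correlation rounding: a unified perspective, in \emph{Proc. STOC}, 2019.

\bibitem{JPPS} M.~Jenssen, W.~Perkins, A.~Potukuchi and M.~Simkin, The replica symmetric solution for hypergraph independent sets in the critical regime, arXiv:2610.10433.

\bibitem{KS} G.~Kozma and W.~Samotij, Lower tails via relative entropy, \emph{Ann. Probab.} 51 (2023), 665--698.

\bibitem{Mon} A.~Montanari, Estimating random variables from random sparse observations, \emph{European Trans. Telecommun.} 19 (2008), 385--403.

\bibitem{MOR} P.~Morris, M.~Ortega and J.~Ru\'e, Counting subsets of integers free of arithmetic configurations, arXiv:2607.17746.

\bibitem{MS} R.~Morris and D.~Saxton, The number of $C_{2\ell}$-free graphs, \emph{Adv. Math.} 298 (2016), 534--580.

\bibitem{Rad} J.~Radhakrishnan, An entropy proof of Bregman's theorem, \emph{J. Combin. Theory Ser. A} 77 (1997), 161--164.

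\bibitem{RT} P.~Raghavendra and N.~Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, in \emph{Proc. SODA}, 2012, 373--387.

\bibitem{SS} R.~Salem and D.~C.~Spencer, On sets of integers which contain no three terms in arithmetical progression, \emph{Proc. Natl. Acad. Sci. USA} 28 (1942), 561--563.

\bibitem{ST} D.~Saxton and A.~Thomason, Hypergraph containers, \emph{Invent. Math.} 201 (2015), 925--992.

\bibitem{Sz} E.~Szemer\'edi, On sets of integers containing no $k$ elements in arithmetic progression, \emph{Acta Arith.} 27 (1975), 199--245.

\bibitem{V} P.~Varnavides, On certain sets of positive density, \emph{J. London Math. Soc.} 34 (1959), 358--360.

\bibitem{Yang} T.~Yang, Hypergraph containers with deferred constraints, arXiv:2611.39808.

\end{thebibliography}
\end{document}
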